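\documentclass[a4paper,11pt]{amsart}

\usepackage[left=2.3cm,right=2.3cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\Gamma}
\newcommand{\mf}{\,|_{k,m}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}

\title[The $U_t$-operator in even characteristic]{On the non-diagonalizability of the Atkin $U_t$-operator in even characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bandini and Valentino that, in even characteristic and odd weight, $U_t$ is not
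diagonalizable on Drinfeld cusp forms for $\G_0(t)$, apart from trivial cases. The proof compares two orders of vanishing
at infinity. It needs no newforms, dimension formulas or inseparable eigenvalues, and it applies unchanged to even weights.
We also show that the resulting bounds, $k>q+1$ for odd $k$ and $k>2(q+1)$ for even $k$, are sharp.
\end{abstract}

\maketitle

\section{Introduction}
On classical cusp forms of level $N$, the Hecke operators $T_p$ with $p\nmid N$ are normal for the Petersson product, and
so they have a basis of eigenvectors. This argument does not reach the Atkin operators $U_p$ with $p\mid N$, whose
semisimplicity was investigated by Coleman and Edixhoven in \cite{CE}.

For Drinfeld modular forms no such product is available, and Li and Meemark \cite{LM} found Hecke operators which are not
diagonalizable even at primes away from the level. Here we consider the operator $U_t$ on the space $S^1_{k,m}(\G_0(t))$ of
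Drinfeld cusp forms over $\F_q[t]$ of weight $k$, type $m$ and level $t$. This space is zero unless $k\equiv 2m\pmod{q-1}$.

The main theorem of Bandini and Valentino \cite[Theorem 1.1]{BV1} says that $U_t$ is not diagonalizable when $q$ is even and
$k$ is odd, trivial cases being excluded in their abstract. They show that newforms contribute the eigenvalue $t^{k/2}$, which is
inseparable over $\F_q(t)$. To conclude one has to know that $U_t$ is defined over $\F_q(t)$, as their matrices on harmonic
cocycles show, and that newforms exist. For the latter they count dimensions, after proving by means of an amalgamated product
that the degeneracy map is injective, and they treat a boundary case separately. The count can also be made with the dimension
formulas in levels $1$ and $t$, and this is the shortest earlier proof we know of. In even weight the eigenvalue $t^{k/2}$ is
rational and the method does not apply: some cases are computed in \cite[Section 5]{BV1} and \cite{BV3}, and a general answer is
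proposed in \cite[Conjecture 1.1(2)]{BV3}. The later papers \cite{DK2} and \cite{D} on the conjectures of \cite{BV3} assume that
$q$ is odd, while Hattori's recent work \cite{H} concerns the slopes of $U_t$.

From \cite{BV1} we keep two standard identities, for the square of the Fricke operator $W$ and for the trace to level one
(see also \cite{Vi}). Both are reproved in Section \ref{SecNotations}, where we also construct the well known cusp form of
weight $2$ and level $t$. Beyond the definitions, we only quote Gekeler's description of the forms of level one.

In Section \ref{SecMain} we prove the following statement.

\begin{thm}\label{ThmMain}
Let $q$ be even and $k\equiv 2m\pmod{q-1}$. If $k$ is odd and $k>q+1$, or if $k$ is even and $k>2(q+1)$, then $U_t$ is not
diagonalizable on $S^1_{k,m}(\G_0(t))$.
\end{thm}

\noindent The idea is to use the operator $N=W+t^{k/2}$, whose square is zero in characteristic $2$. If $\varphi$ is a sum of
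eigenforms, then $N\varphi$ is either zero or vanishes to order at most $k/(q+1)$ at infinity. An explicit product of two
familiar forms violates this bound.

In Section \ref{SecSmall}, which the proof of Theorem \ref{ThmMain} does not use, we show that $U_t$ is diagonalizable in
every other weight. In particular the only odd weights left out are $k<q+1$, where the space is zero, and $k=q+1$, where the
eigenvalues are $0$ and $t$ and are simple. This last exception is missing from the wording of \cite[Theorem 1.1]{BV1}, although it
appears in \cite[Section 5.2]{BV1} and in \cite{BV2}. Thus Theorem \ref{ThmMain} contains every case in which the assertion of
\cite{BV1} holds. We end by deducing the even characteristic part of \cite[Conjecture 1.1(2)]{BV3}, suitably amended.

\section{Setting and notations}\label{SecNotations}
Throughout, $q$ is a power of $2$, so that signs can be ignored. Put $A=\F_q[t]$ and $F_\infty=\F_q((1/t))$, let $\C_\infty$ be
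a completed algebraic closure of $F_\infty$, and let $\Omega=\C_\infty-F_\infty$.

\subsection{Drinfeld modular forms}\label{SecForms}
For a function $\varphi$ on $\Omega$ and $\gamma=\smat{a}{b}{c}{d}\in GL_2(F_\infty)$ write
\[ (\varphi\mf\gamma)(z)=(\det\gamma)^m(cz+d)^{-k}\varphi\Big(\frac{az+b}{cz+d}\Big)\,. \]
A modular form of weight $k$ and type $m$ for a congruence subgroup $\G$ is a rigid analytic function on $\Omega$ which is fixed by
$\G$ under this action and is holomorphic at the cusps. Those vanishing at every cusp form the space $S^1_{k,m}(\G)$.
We use $GL_2(A)$ (\emph{level one}) and its subgroup $\G_0(t)$, defined by $t\mid c$, whose cusps are $\infty$ and $0$.
We fix $k\equiv 2m\pmod{q-1}$ and abbreviate
\[ S:=S^1_{k,m}(\G_0(t))\ \supseteq\ L:=S^1_{k,m}(GL_2(A))\,. \]

Forms for either group are power series in $u(z)=1/e_C(\tilde\pi z)$ near $\infty$, where $e_C$ is the Carlitz exponential and
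$\tilde\pi$ is its period. We write $\ord\varphi$ for the order of $\varphi$ in $u$. The relations
$e_C(tz)=te_C(z)+e_C(z)^q$ and $e_C'=1$ give
\begin{equation}\label{EqU}
u(tz)=\frac{u^q}{1+tu^{q-1}}\qquad\text{and}\qquad \frac{du}{dz}=\tilde\pi u^2\,.
\end{equation}

By \cite[Theorem 5.13 and Sections 6, 9]{G}, the ring of forms of level one is $\C_\infty[g,h]$. Here $g=1+O(u)$ has weight $q-1$
and type $0$, while $h=u+O(u^2)$ has weight $q+1$, type $1$ and no zeros on $\Omega$. The monomials $g^ah^j$ of weight $k$ have
distinct orders $j\leqslant k/(q+1)$. Hence
\begin{equation}\label{EqBound}
\ord\psi\leqslant\frac{k}{q+1}\qquad\text{for every form $\psi\neq0$ of level one and weight $k$.}
\end{equation}

\subsection{The Atkin and Fricke operators}
On forms of weight $k$ we set
\[ (U_t\varphi)(z):=\sum_{b\in\F_q}\varphi\Big(\frac{z+b}{t}\Big)\qquad\text{and}\qquad
(W\varphi)(z):=z^{-k}\varphi\Big(\frac1{tz}\Big)\,. \]
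Other normalizations of $U_t$ differ from this one by a nonzero scalar. Up to a scalar, $W$ is the action of $\smat{0}{1}{t}{0}$,
which normalizes $\G_0(t)$ and exchanges its two cusps. So $W$ preserves $S$. It is clear from the formula that $W$ respects
products of forms and that $W^2=t^k$ in weight $k$. If $\psi$ has level one, then $\psi(1/z)=z^k\psi(z)$, and so
\begin{equation}\label{EqWOne}
(W\psi)(z)=t^k\psi(tz)\,.
\end{equation}

The identity and the matrices $\sigma_b=\smat{0}{1}{1}{b}$, $b\in\F_q$, represent $\G_0(t)\backslash GL_2(A)$, as one sees from
their bottom rows modulo $t$. For $\varphi\in S$ we have $((W\varphi)\mf\sigma_b)(z)=\varphi((z+b)/t)$. Summing the translates of
$W\varphi$ over all cosets gives a cusp form of level one, that is,
\begin{equation}\label{EqTrace}
(U_t+W)\varphi\in L\qquad\text{for every }\varphi\in S\,.
\end{equation}
This is the trace identity of \cite[Proposition 3.8]{Vi} and \cite[Section 3.4]{BV1}.

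\subsection{A cusp form of weight 2}
Up to a scalar, the next form is $E(z)-tE(tz)$, where $E$ is Gekeler's false Eisenstein series. Dalal and Kumar \cite{DK1} use it,
together with $g(z)$ and $g(tz)$, to write down bases in level $t$.

\begin{lem}\label{LemE}
There is a form $E_t\in S^1_{2,1}(\G_0(t))$ with $WE_t=tE_t$ and $\ord E_t=1$.
\end{lem}

\begin{proof}
The function $\rho:=Wh/h=t^{q+1}h(tz)/h(z)$ has no zeros or poles on $\Omega$. It satisfies $\rho(\gamma z)=\rho(z)$ for
$\gamma\in\G_0(t)$, and $\rho(1/(tz))=W^2h/Wh=t^{q+1}/\rho(z)$. The logarithmic derivatives of these two relations say that
$E_t:=\rho'/\rho$ has weight $2$ and type $1$, and that $WE_t=tE_t$. By \eqref{EqU}, $\rho$ has the odd order $q-1$, and therefore
$E_t=\tilde\pi u+O(u^2)$. Since $WE_t=tE_t$, it vanishes at the cusp $0$ too.
\end{proof}

\section{Non-diagonalizability of $U_t$ on $S^1_{k,m}(\G_0(t))$}\label{SecMain}
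Let $s:=t^{k/2}\in\C_\infty$, and consider the operator $N:=W+s$ on $S$. As the characteristic is $2$,
\[ N^2=W^2+t^k=0\,. \]
If $0\neq\psi\in L$, then $\ord W\psi=q\ord\psi>\ord\psi$ by \eqref{EqU} and \eqref{EqWOne}. Together with \eqref{EqBound}, this gives
\begin{equation}\label{EqOrdN}
\ord N\psi=\ord\psi\leqslant\frac{k}{q+1}\qquad\text{for }0\neq\psi\in L\,.
\end{equation}
In particular $N$ is injective on $L$.

\begin{prop}\label{PropKey}
If $\varphi\in S$ is an eigenform of $U_t$, then $N\varphi\in N(L)$.
\end{prop}

\begin{proof}
Let $\lambda$ be the eigenvalue. By \eqref{EqTrace} the form
\[ \psi:=(U_t+W)\varphi=(\lambda+s)\varphi+N\varphi \]
lies in $L$, and $N\psi=(\lambda+s)N\varphi$. If $\lambda\neq s$, we divide by $\lambda+s$. If $\lambda=s$, then $N\psi=0$, so
$\psi=0$, and $N\varphi=\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $e=1$ if $k$ is odd and $e=2$ if $k$ is even. Since $q-1$ is odd, we can write
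\begin{equation}\label{EqK}
k=2i+e(q-1)\qquad\text{with }i\in\Z\,,\quad i\equiv m\pmod{q-1}\,.
\end{equation}
The hypothesis $k>e(q+1)$ says that $i>e$. So $f:=E_t^{\,i}g^e$ lies in $S$, and Lemma \ref{LemE} and \eqref{EqWOne} give
\[ Nf=E_t^{\,i}\cdot\big(t^{k-i}g(tz)^e+t^{k/2}g(z)^e\big)\,. \]
The second factor has constant term $t^{k-i}+t^{k/2}\neq0$, hence $\ord Nf=i$. But
\[ (q+1)i-k=(q-1)(i-e)>0\,, \]
so $Nf\notin N(L)$ by \eqref{EqOrdN}. By Proposition \ref{PropKey}, $f$ is not a sum of eigenforms of $U_t$.
\end{proof}

\begin{exe}
For $q=2$ and $k=5$, the space $L$ is spanned by $g^2h$, of order $1$, whereas $N(E_t^2g)$ has order $2$. So $E_t^2g$ is not a sum
of eigenforms. In \cite{BV2} this case is settled by computing the characteristic polynomial $X(X+t)(X^2+t^5)$.
\end{exe}

\section{Diagonalizability of $U_t$ in the remaining weights}\label{SecSmall}
We keep the notation $e$, $i$ of \eqref{EqK} and put $r:=\dim L$.

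\subsection{The case $k\leqslant e(q+1)$}
These small weights can also be handled with the matrices of \cite[Section 5]{BV1}. We give a direct argument.

\begin{thm}\label{ThmSmall}
If $k\leqslant e(q+1)$, then $U_t$ is diagonalizable on $S$, and $s$ occurs at most once as an eigenvalue.
Moreover $S=0$ for odd $k<q+1$.
\end{thm}

\begin{proof}
We first bound $\dim S$. Let $0\neq\varphi\in S$. Invariance under $\smat{\zeta}{0}{0}{1}$, $\zeta\in\F_q^*$, gives
$\ord\varphi\equiv m\pmod{q-1}$. The product $\varphi\prod_b(\varphi\mf\sigma_b)$ is a nonzero form of level one and weight
$k(q+1)$, and all its factors vanish at $\infty$. So $\ord\varphi<k$ by \eqref{EqBound}. Therefore $\dim S\leqslant|I|$, where
\[ I:=\{\,j\in\Z\,:\,0<j<k\,,\ j\equiv m\!\!\pmod{q-1}\,\}\,. \]
The set $I$ is stable under $j\mapsto k-j$, and $i$ is the largest integer smaller than $k/2$ in the class of $m$.
If $i\leqslant0$, then $I\subseteq\{k/2\}$ and all the claims follow. This includes every odd $k<q+1$.

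Otherwise $1\leqslant i\leqslant e$, which leaves the cases below. In each of them $\dim S\leqslant 2r+1$.
\[ \begin{array}{c|c|c|c}
k & I & \text{basis of }L & \text{some eigenvalues of }U_t\\ \hline
q+1 & \{1,q\} & h & t\\
2q & \{1,q,2q-1\} & gh & t\\
2q+2\quad(q>2) & \{2,q+1,2q\} & h^2 & t^2\\
6\quad(q=2) & \{1,2,3,4,5\} & g^3h,\ h^2 & t,\ t^2
\end{array} \]
Let us justify the last column. By \eqref{EqU}, the $q$ distinct values $u((z+b)/t)$ are the roots of $X^q+tuX^{q-1}+u$.
Their power sums are given by the usual generating series for Goss polynomials,
\[ \sum_{n\geqslant1}U_t(u^n)X^n=\frac{tuX}{1+tuX+uX^q}\equiv tuX\pmod{u^2}\,. \]
So the image of $U_t-t$ on $S$ contains no form of order $1$, and $t$ is an eigenvalue whenever $S$ contains such a form.
This applies to rows 1, 2 and 4. Since $U_t(\varphi^2)=(U_t\varphi)^2$, squaring the eigenform of row 1 gives the eigenvalue $t^2$
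in rows 3 and 4.

We have found $r$ distinct eigenvalues, all different from $0$ and $s$. In addition $U_t$ kills the $r$-dimensional space $W(L)$,
because $U_tW\psi=qt^k\psi=0$ for $\psi\in L$ by \eqref{EqWOne}. This gives $2r$ independent eigenforms, which is enough unless
$\dim S=2r+1$. In that case $N$ has rank at most $r$ because $N^2=0$, and $U_t+W$ has rank at most $r$ by \eqref{EqTrace}.
Their sum $U_t+s$ is then singular, and its kernel supplies the last eigenform.
\end{proof}

\subsection{Diagonalizability and newforms}
In our notation, the space of newforms of \cite{BV1} is
\[ S^{new}=\operatorname{Ker}(U_t+W)\cap\operatorname{Ker}\big((U_t+W)W\big)\,. \]
For even $q$, \cite[Conjecture 1.1(2)]{BV3} predicts that $U_t$ is diagonalizable exactly when $S^{new}$ has dimension one.
Dimension zero has to be allowed as well, since it occurs for $k=q+1$. With this amendment the prediction is correct.

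\begin{cor}
For even $q$, the operator $U_t$ is diagonalizable on $S$ if and only if $\dim S^{new}\leqslant1$.
\end{cor}

\begin{proof}
The space $S^{new}$ is stable under $W$, and $U_t=W$ on it, so it is killed by $(U_t+s)^2$. If $k\leqslant e(q+1)$, Theorem
\ref{ThmSmall} shows that $U_t$ is diagonalizable and that $\dim S^{new}\leqslant1$. If $k>e(q+1)$, then $U_t$ is not
diagonalizable, and the proof of Theorem \ref{ThmMain} shows that $N$ has rank at least $r+1$. As $N^2=0$, we get
$\dim S\geqslant 2r+2$, and \eqref{EqTrace} gives $\dim S^{new}\geqslant\dim S-2r\geqslant2$.
\end{proof}

\begin{rem}
For odd $q$ the Fricke operator is semisimple, so the obstruction used here disappears. Our method says nothing about the
conjectured diagonalizability of $U_t$ in that case.
\end{rem}

\end{document}
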